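\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\sA{\mathcal{A}}
\newcommand\sC{\mathcal{C}}
\newcommand\sI{\mathcal{I}}
\newcommand\sM{\mathcal{M}}
\DeclareMathOperator\trace{trace}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem*{Thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{Remark}[Thm]{Remark}

\begin{document}
\title{Parity and low-rank matrix recovery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A real $n\times n$ matrix of rank at most $r<n/2$ is determined by $4r(n-r)$ generic linear measurements. We find all pairs $(n,r)$ for which no smaller set of measurements will do: this happens exactly when the least power of two that is at least $n-2r$ divides $r$ or $n-r$. The same criterion holds for Hermitian matrices and for the tomography of quantum states of rank at most $r$. This settles, in every size and rank, the real case of a question of Eldar, Needell and Plan.
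\end{abstract}
\maketitle

\section{Introduction}
Low-rank matrix recovery is the problem of reconstructing a matrix of small rank from a few linear measurements. Eldar, Needell and Plan \cite{ENP} proved that $4r(n-r)$ generic measurements determine every real $n\times n$ matrix of rank at most $r\le n/2$, and raised the question of whether this number is optimal. Xu \cite{Xu} showed that it is optimal for complex matrices and complex measurements. Over the reals he showed that it is optimal when $n-r$ is a power of two or $n=2r+1$, but he also found by computer search $11$ measurements which suffice for $(n,r)=(4,1)$. In this paper we decide the question for all $n$ and $r$.

Throughout, $\sM$ is either the space of real $n\times n$ matrices or the space of complex Hermitian $n\times n$ matrices. Both have real dimension $n^2$. Let $\mu_\sM(n,r)$ be the least $N$ for which some real linear map
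$$\sA\colon \sM\to\R^N$$
is injective on the matrices of rank at most $r$. When $2r\geq n$ this number is $n^2$, so we assume that $1\le r<n/2$.

\begin{Thm}\label{Thm.recovery}
Let $p$ be the least power of two with $p\geq n-2r$. If $p$ divides $r$ or $n-r$ then $\mu_\sM(n,r)=4r(n-r)$. In all other cases $\mu_\sM(n,r)<4r(n-r)$.
\end{Thm}

\begin{Remark}
We count $1$ as a power of two. For $n\geq 3r$ the condition says that $n-r$ is a power of two, so in this range Xu's list of optimal cases is complete.
\end{Remark}

Theorem \ref{Thm.recovery} is the case $k=2r$ of a statement about linear spaces of matrices. A generic subspace of $\sM$ of dimension $(n-k)^2$ contains no non-zero matrix of rank at most $k$. We show that the parity of a degree is the only obstruction to gaining one more dimension.

\begin{Thm}\label{Thm.main}
Let $1\le k<n$, put $q=n-k$, and let $p$ be the least power of two with $p\geq q$. The following are equivalent.
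\begin{enumerate}
\item[(a)] Every real subspace of $\sM$ of dimension $q^2+1$ contains a non-zero matrix of rank at most $k$.
\item[(b)] The variety of complex $n\times n$ matrices of rank at most $k$ has odd degree.
\item[(c)] $n\equiv\pm q \pmod{2p}$.
\end{enumerate}
\end{Thm}

\begin{Remark}
That (b) implies (a) is well known \cite{FFL,FK,CEHV,Xu}. The congruence (c) appears in the work of Falikman, Friedland and Loewy \cite{FFL} on symmetric matrices, and Friedland and Krattenthaler \cite{FK} determined the parities of the degrees of determinantal varieties. What is new is the construction of a subspace violating (a) whenever (c) fails.

Such subspaces were known for special ranks. The case $k=n-1$ is contained in \cite{ALP}, real matrices with $k=n-2$ are studied in \cite{FFL}, and the real case $k=1$ belongs to the classical theory of nonsingular bilinear maps. For Hermitian matrices with $k=2$, Heinosaari, Mazzarella and Wolf \cite{HMW} obtained them from Milgram's bilinear maps \cite{Mil}. Some of these special constructions gain more than one dimension. We do not determine the largest possible gain.
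\end{Remark}

We give two applications. A {\em state} is a positive semidefinite Hermitian matrix of trace one. A {\em POVM with $N$ outcomes} is a list of positive semidefinite matrices $E_1,\ldots,E_N$ whose sum is the identity. It {\em separates} a set of states if $x\mapsto(\trace E_ix)_{i=1}^N$ is injective on that set. By \cite{HMW}, the states of rank at most $r<n/2$ can be separated with $4r(n-r)$ outcomes.

\begin{Cor}\label{cor.povm}
With $p$ as in Theorem \ref{Thm.recovery}, the states of rank at most $r$ on $\C^n$ can be separated by a POVM with fewer than $4r(n-r)$ outcomes if and only if $p$ divides neither $r$ nor $n-r$.
\end{Cor}

The second application is to the Hermitian version of the problem of crossing eigenvalues, studied for real matrices in \cite{Lax,FRS,FFL}.

\begin{Cor}\label{cor.eigen}
Let $2\le q<n$ and let $p$ be the least power of two with $p\geq q$. Every real $q^2$-dimensional space of Hermitian $n\times n$ matrices contains a non-zero matrix with an eigenvalue of multiplicity at least $q$ if and only if $n\equiv\pm q\pmod{2p}$.
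\end{Cor}

Our method comes from Edidin's paper \cite{Edi} on phase retrieval by projections, which builds on \cite{BCE,CEHV}. There, injectivity is translated into the absence of real points on a linear section of the variety of rank one matrices. Good measurements are produced by bounding the real dimension of an incidence variety, and they are ruled out by the power of two in a degree. We carry out the incidence count among measurements whose kernel is invariant under a circle. Real points of the section then come in circles, which saves one measurement. The price is that we must understand the low-rank matrices supported on a prescribed set of diagonals. This is done in Section \ref{sec.tight}.

\section{Background in algebraic geometry and matchings}
We collect here the standard facts used below. References are \cite{Harris,BCR,LP}.

\subsection{Real and complex dimension}
We use Krull's theorem in the following form.

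\begin{Thm*}
If $Y$ is an irreducible complex affine variety, then every irreducible component of the common zero set in $Y$ of $c$ polynomials has dimension at least $\dim Y-c$.
\end{Thm*}

Let $\sigma$ be an antilinear involution of a complex vector space $W$, with fixed space $W^\sigma$. For an algebraic set $Y\subset W$ we have $\dim_\R(Y\cap W^\sigma)\le\dim_\C Y$ \cite[Section 2.8]{BCR}. If $A\to B$ is a continuous semi-algebraic surjection all of whose fibers have dimension at least $e$ (resp. at most $e$), then $\dim A$ is at least (resp. at most) $\dim B+e$. This follows from Hardt's triviality theorem \cite[Section 9.3]{BCR}.

\subsection{Determinantal varieties}\label{sec.det}
From now on $W=\C^{n\times n}$, $q=n-k$, and $X\subset W$ is the set of matrices of rank at most $k$. It is an irreducible cone whose dimension and degree are
\begin{equation}\label{eq.degree}
D=n^2-q^2,\qquad \delta=\prod_{i=0}^{q-1}\prod_{j=1}^{q}\frac{k+i+j}{i+j}
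\end{equation}
\cite[Proposition 12.2 and Example 19.10]{Harris}. The kernel of a generic linear map $W\to\C^{D-1}$ meets $X$, after projectivizing, transversally in $\delta$ points, all of rank exactly $k$. Since $W=\sM\otimes_\R\C$ and real maps are Zariski dense among complex ones, this also holds for the complexification of a generic real linear map $\sM\to\R^{D-1}$.

\subsection{Rank and matchings}
A {\em line} is a row or a column. We view a set $F$ of matrix positions as the edge set of a bipartite graph whose vertices are the lines, and we write $\C^F$ for the space of matrices supported on $F$. A {\em matching} is a set of positions no two of which are on a line. If the support of a matrix is a forest, then each minor has at most one non-zero term, so the rank is the largest size of a matching in the support.

\begin{Thm*}[K\"onig, Berge; see {\cite[Chapter 1]{LP}}]
In a bipartite graph the largest size of a matching equals the least number of vertices covering all edges. If a matching $F$ is not of largest size, then it has an augmenting path, that is, a path which joins two vertices not met by $F$ and whose edges lie alternately outside and inside $F$.
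\end{Thm*}

\section{Proof of Theorem \ref{Thm.main}}

\subsection{The case of odd degree}
Assume (c), so that $2p$ divides $k$ or $k+2q$. In \eqref{eq.degree} we have $0<i+j<2q\le 2p$. If $2p$ divides $k$, then $k+i+j$ and $i+j$ have the same $2$-adic valuation. If $2p$ divides $k+2q$, then $k+i+j$ has the same valuation as $2q-i-j$, and the substitution $(i,j)\mapsto(q-1-i,q+1-j)$ shows that the numbers $2q-i-j$ are a permutation of the numbers $i+j$. In both cases $\delta$ is odd, which is (b).

Assume (b). For generic $\sA\colon\sM\to\R^{D-1}$, complex conjugation with respect to $\sM$ permutes the $\delta$ points of Section \ref{sec.det}, so it fixes one of them. Thus $\ker\sA$ contains a matrix of norm one and rank at most $k$. By compactness the same holds for every $\sA$, which is (a).

It remains to show that (a) fails when (c) fails.

\subsection{Measuring one diagonal at a time}\label{sec.levels}
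The {\em level} of the position $(a,b)$ is $b-a$. For $|j|<n$ let $W_j$ be the space of matrices supported on level $j$, and write $x=\sum x_j$ with $x_j\in W_j$. The group $\C^*$ acts by
$$\zeta\cdot x=\sum_j\zeta^jx_j.$$
This is conjugation by a diagonal matrix, so it preserves rank.

We realize $\sM$ as the fixed space of an antilinear involution $\sigma$ which exchanges $W_j$ and $W_{-j}$. In the Hermitian case $\sigma(x)=x^*$. In the real case we take
$$\sigma(x)_{a,b}=\overline{x_{n+1-a,\,n+1-b}}.$$
The fixed matrices are then those which commute with the antilinear involution $v\mapsto(\overline{v_n},\ldots,\overline{v_1})$ of $\C^n$. In a basis of vectors fixed by this involution they become exactly the real matrices, so we may use them as our model of $\sM$. In both cases the circle $|\zeta|=1$ preserves $\sM$.

The rank of a matrix in $W_j$ is its number of non-zero entries. Hence $X\cap W_j$ is a union of coordinate subspaces of dimension
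$$\kappa_j=\min(k,n-|j|).$$
We call the level $j$ {\em long} if $|j|\le q$, that is, if $\kappa_j=k$. For a set $J$ of levels put $W_J=\bigoplus_{j\in J}W_j$ and $\kappa(J)=\sum_{j\in J}\kappa_j$. The sum over all levels is $n^2-\sum_{|j|<q}(q-|j|)=D$.

A generic linear map $g_j\colon W_j\to\C^{\kappa_j}$ has $X\cap\ker g_j=\{0\}$. Fix such a map for each $j$. The following observation is behind the constructions of spaces of matrices of large rank in \cite{Roth,CMW,HMW}.

\begin{Lemma}\label{lem.extreme}
Let $x\in X$ be non-zero and let $j$ be the largest or the smallest level with $x_j\neq0$. Then $x_j\in X$, and so $g_j(x_j)\ne0$. Consequently $\dim(X\cap W_J)\le\kappa(J)$ for every $J$.
\end{Lemma}
\begin{proof}
The matrix $x_j$ is the limit of $\zeta^{-j}(\zeta\cdot x)$ as $\zeta$ tends to $\infty$ or to $0$, which gives the first claim. Therefore the $\kappa(J)$ equations $g_j(x_j)=0$, $j\in J$, cut the cone $X\cap W_J$ down to the origin, and Krull's theorem gives the bound.
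\end{proof}

We need to know that the bound is strict for certain sets $J$.

\begin{Prop}\label{Prop.strict}
Suppose that $n\not\equiv\pm q\pmod{2p}$. Then there is a level $\rho>0$ with the following property. If $J=-J$ is a set of levels with largest element $\rho$, if $0\notin J$, and if all elements of $J$ other than $\pm\rho$ are long, then
$$\dim(X\cap W_J)<\kappa(J).$$
\end{Prop}

We postpone the proof to Section \ref{sec.tight}.

\subsection{Completion of the proof of Theorem \ref{Thm.main}}
Assume that (c) fails and let $\rho$ be given by Proposition \ref{Prop.strict}. We remove one complex measurement from level $\rho$ and add one real measurement on level $0$. Precisely, let $H$ be the real vector space of tuples $h=(h_0,\ldots,h_{n-1})$, where
$$h_0\colon W_0\cap\sM\to\R^{k+1},\qquad h_\rho\colon W_\rho\to\C^{\kappa_\rho-1},\qquad h_j\colon W_j\to\C^{\kappa_j}\quad(j\neq0,\rho).$$
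Here $h_0$ is real linear and the other maps are complex linear. Each $h$ defines a real linear map
$$\sA_h\colon\sM\to\R^{D-1},\qquad x\mapsto\bigl(h_0(x_0),\ldots,h_{n-1}(x_{n-1})\bigr).$$
Its kernel has dimension at least $q^2+1$, so the next proposition finishes the proof of the theorem.

\begin{Prop}\label{Prop.incidence}
For all $h$ outside a semi-algebraic subset of $H$ of smaller dimension, $X\cap\ker\sA_h=\{0\}$.
\end{Prop}
\begin{proof}
After discarding a set of smaller dimension we may assume that $X\cap\ker h_j=\{0\}$ for $j\neq0,\rho$. When such a level $j$ is not long, this means that $h_j$ is injective. Let $x\in X\cap\ker\sA_h$ be non-zero and let $J=\{j: x_j\neq0\}$. Then $J=-J$ because $x\in\sM$. All elements of $J$ other than $\pm\rho$ are long, and by Lemma \ref{lem.extreme} the largest element of $J$ is $0$ or $\rho$.

Fix one of the finitely many sets $J$ with these properties. Let $X_J$ be the set of $x\in X\cap\sM$ whose set of non-zero levels is exactly $J$, and consider the incidence set
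$$\sI_J=\{(h,x)\in H\times X_J : \sA_h(x)=0\}.$$
It suffices to show that the image of $\sI_J$ in $H$ has dimension less than $\dim H$.

If $J=\{0\}$, then $\dim X_J\le k$ and each $x\in X_J$ imposes $k+1$ independent linear conditions on $h$. So $\dim\sI_J<\dim H$.

Suppose now that $\max J=\rho$. Put $\epsilon=1$ if $0\in J$ and $\epsilon=0$ otherwise. Each $x\in X_J$ imposes $\kappa(J)+\epsilon-2$ independent real linear conditions on $h$. Moreover
$$\dim_\R X_J\le\dim_\C(X\cap W_J)\le\kappa(J)+\epsilon-1,$$
by Lemma \ref{lem.extreme} if $\epsilon=1$ and by Proposition \ref{Prop.strict} if $\epsilon=0$. Hence $\dim\sI_J\le\dim H+1$. If $(h,x)\in\sI_J$, then $(h,t(\zeta\cdot x))\in\sI_J$ for all $t>0$ and $|\zeta|=1$. The components $t\zeta^\rho x_\rho$ of these matrices fill out $\C^*x_\rho$. Thus every non-empty fiber of $\sI_J\to H$ has dimension at least two, and the image has dimension at most $\dim H-1$.
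\end{proof}

\subsection{Proofs of Theorem \ref{Thm.recovery} and the corollaries}

\begin{proof}[Proof of Theorem \ref{Thm.recovery}]
Take $k=2r$, so that $q=n-2r$ and $D=4r(n-r)$. The differences of matrices in $\sM$ of rank at most $r$ are exactly the elements of $X\cap\sM$. Hence $\sA$ is injective on matrices of rank at most $r$ if and only if $X\cap\ker\sA=\{0\}$. We may choose $g_0$ to be real on $W_0\cap\sM$, and then Lemma \ref{lem.extreme} shows that $g_0,\ldots,g_{n-1}$ give $D$ real measurements with this property. Fewer than $D$ suffice if and only if (a) fails. Finally, (c) says that $2p$ divides $2r$ or $2n-2r$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.povm}]
Let $\sM$ be the Hermitian matrices, $k=2r$ and $N=D-1$. Suppose that (c) fails. The tuples $h$ given by Proposition \ref{Prop.incidence} are dense, so we may choose one for which the first coordinate of $h_0$ is $x\mapsto\trace\Delta x$ with $\Delta$ positive definite and diagonal. The change of variables $x\mapsto\Delta^{1/2}x\Delta^{1/2}$ preserves rank, and turns the measurements into $\trace A_ix$ with Hermitian matrices $A_1=I,A_2,\ldots,A_N$. For small $\eta>0$ the matrices $E_i=I/N+\eta A_i$ for $i\geq2$ and $E_1=I-\sum_{i\geq2}E_i$ form a POVM with the same span as the $A_i$. It separates the states of rank at most $r$.

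Suppose that (c) holds. We claim that the kernel of every $\sA\colon\sM\to\R^{D-1}$ contains a non-zero matrix with at most $r$ positive and at most $r$ negative eigenvalues. For a POVM this matrix has trace zero, so it is a multiple of the difference of two distinct states of rank at most $r$, and the corollary follows.

By compactness it is enough to prove the claim for generic $\sA$. For $a+b=k$ let $Z_{a,b}$ be the set of Hermitian matrices of norm one with $a$ positive and $b$ negative eigenvalues. It is a manifold of dimension $D-1$. Let $B$ be the image under $\sA$ of the matrices of norm one and rank less than $k$. The set $B$ is compact and has codimension at least $2q+1\geq3$, so its complement is connected. Over this complement the map $\sA\colon Z_{a,b}\to\R^{D-1}$ is proper and has bounded image, so its degree modulo two is zero. By Section \ref{sec.det}, the origin lies outside $B$ and is a regular value. Hence $Z_{a,b}\cap\ker\sA$ has an even number of elements.

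Since $\delta$ is odd, an odd number of the $\delta$ projective points of Section \ref{sec.det} are real. Those whose signature is not $(r,r)$ correspond bijectively to the elements of $\bigcup_{a>b}Z_{a,b}\cap\ker\sA$, so they are even in number. Therefore one of the real points has signature $(r,r)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.eigen}]
Suppose that (c) holds and let $T$ be a space of dimension $q^2$. If $I\in T$ there is nothing to prove. Otherwise (a) gives a non-zero matrix $A-\lambda I$ of rank at most $n-q$ with $A\in T$. Then $A\ne0$, and $\lambda$ is an eigenvalue of $A$ of multiplicity at least $q$.

Suppose that (c) fails. Since $k+1<n$, the tuples $h$ for which $h_0$ is surjective and has a positive definite matrix in its kernel form a non-empty open subset of $H$. Choose one that satisfies Proposition \ref{Prop.incidence}. After a congruence we obtain a space of dimension $q^2+1$ which contains $I$ and has no non-zero matrix of rank at most $n-q$. In a complement of $\R I$ in this space, all eigenvalues of non-zero matrices have multiplicity less than $q$.
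\end{proof}

\subsection{An example}
For $n=4$ and $k=2$ one can take $\rho=2$, and the construction gives a proof by hand of Xu's bound of $11$ measurements. In our model of the real matrices, consider the five-dimensional space
$$x=\begin{pmatrix} t&z&w&0\\ 2\bar z&-t&z&w\\ \bar w&\bar z&-t&2z\\ 0&\bar w&\bar z&t\end{pmatrix},\qquad t\in\R,\quad z,w\in\C.$$
Suppose that $x\neq0$ has rank at most two. By Lemma \ref{lem.extreme} we have $w\neq0$, so the upper right $2\times2$ block is invertible and its Schur complement vanishes. At the positions $(4,1)$, $(3,1)$ and $(4,2)$ this gives
$$t(3\bar z-tz/w)=0,\qquad |w|^2=4|z|^2-t^2-2tz^2/w,\qquad |w|^2=|z|^2-t^2-tz^2/w.$$
If $t\ne0$ we get $|w|^2=-t^2-2|z|^2$, and if $t=0$ we get $|w|^2=4|z|^2=|z|^2$. Both are impossible.

\section{Proof of Proposition \ref{Prop.strict}}\label{sec.tight}
For a non-empty set $J$ of levels, call an irreducible closed subset of $X\cap W_J$ {\em $J$-tight} if its dimension is $\kappa(J)$. By Lemma \ref{lem.extreme} it is then an irreducible component of $X\cap W_J$, and in particular a cone. Proposition \ref{Prop.strict} is the combination of the following two statements.

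\begin{Prop}\label{Prop.arith}
If $n\not\equiv\pm q\pmod{2p}$, then there is a power of two $\rho<n$ for which no $\{-\rho,\rho\}$-tight variety exists.
\end{Prop}

\begin{Prop}\label{Prop.inverse}
Let $\rho<n$ be a power of two. Let $J=-J$ have largest element $\rho$, and suppose that $0\notin J$ and that all elements of $J$ other than $\pm\rho$ are long. If there is a $J$-tight variety, then there is a $\{-\rho,\rho\}$-tight variety.
\end{Prop}

\begin{Remark}
For $k=1$, the bound in Lemma \ref{lem.extreme} is the inequality $|A+B|\geq|A|+|B|-1$ for finite non-empty sets of integers. Equality holds only if one of the sets is a point or both are arithmetic progressions with the same difference. This classical fact is the model for Proposition \ref{Prop.inverse}.
\end{Remark}

\subsection{Slices of a tight variety}
Let $Y$ be $J$-tight. For a non-empty set $I$ of consecutive elements of $J$ put $Y_I=Y\cap W_I$.

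\begin{Lemma}\label{lem.slice}
Every irreducible component of $Y_I$ is $I$-tight. If $j$ is the largest or smallest element of $J$, then there is a set $F$ of $\kappa_j$ positions on level $j$ such that $Y_{\{j\}}=\C^F$ and $x_j\in\C^F$ for all $x\in Y$.
\end{Lemma}
\begin{proof}
By Lemma \ref{lem.extreme}, the set $Y_I$ is cut out in $Y$ by the $\kappa(J)-\kappa(I)$ equations $g_j(x_j)=0$ with $j\in J\smallsetminus I$. It contains the origin, and by Krull's theorem its components have dimension at least $\kappa(I)$. By Lemma \ref{lem.extreme} equality holds.

If $j$ is an extreme element of $J$, then $x\mapsto x_j$ maps $Y$ into $X\cap W_j$. As $Y$ is irreducible, the image lies in one coordinate subspace $\C^F$ of dimension $\kappa_j$. This subspace contains $Y_{\{j\}}$, which has the same dimension.
\end{proof}

We call the sets $F$ in the lemma the {\em ends} of $Y$. We will use the following consequences without comment. If $I\subset I'$, then every component of $Y_I$ lies in a component of $Y_{I'}$. If $Y'$ is a component of $Y_{I'}$, then every component of $Y'_I$ is a component of $Y_I$. If $I'$ contains an extreme element of $J$, then $Y'$ and $Y$ have the same end on that level.

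\subsection{Two levels}
The positions on two levels $j\ne j'$ form a disjoint union of paths. Indeed, each line meets each level at most once, and along a walk that alternates between the two levels the row index changes by the same non-zero amount every two steps. So the rank of a matrix in $W_{\{j,j'\}}$ depends only on its support, and $X\cap W_{\{j,j'\}}$ is a union of coordinate subspaces. In particular a $\{j,j'\}$-tight variety is $\C^{F\cup F'}$, where $F$ and $F'$ are its ends.

\begin{Lemma}\label{lem.cover}
Let $F$ and $F'$ be sets of $k$ positions on two different levels, with $\C^{F\cup F'}\subset X$. Then every connected component of $F\cup F'$ is a path with an even number of edges, and there is a unique set $C(F,F')$ of $k$ lines which covers $F\cup F'$. Moreover:
\begin{enumerate}
\item Incidence is a bijection between $C(F,F')$ and $F$, and likewise for $F'$. In particular $F'$ is determined by its level and $C(F,F')$.
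\item If a line outside $C(F,F')$ is deleted, then $F\cup F'$ still contains a matching of size $k$.
\end{enumerate}
\end{Lemma}
\begin{proof}
A path with $e$ edges contains a matching of size $\lceil e/2\rceil$. There are $2k$ edges in all and no matching of size $k+1$, so every $e$ is even. A path with $e$ edges, $e$ even, needs $e/2$ vertices to cover it, and the only cover of this size consists of its second, fourth, \dots\ vertices. Each of these meets one edge of $F$ and one of $F'$, and each edge is covered once. This gives uniqueness and (1). Deleting any other vertex leaves paths with an even number of vertices, $e$ vertices in all, and these have perfect matchings. This gives (2).
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop.arith}]
Write $\|n\|_m$ for the distance from $n$ to the nearest multiple of $m$. Let $0<\rho<n$ and consider the graph of all $2(n-\rho)$ positions on the levels $\pm\rho$. A residue class modulo $\rho$ with $s$ elements in $\{1,\ldots,n\}$ contributes two paths with $s$ vertices each. The number of classes with $s$ odd is $o=\|n\|_{2\rho}$. Thus the largest matching has size $n-o$, and exactly $2(\rho-o)$ of the paths have an odd number of edges.

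Suppose that a $\{-\rho,\rho\}$-tight variety exists. If $\rho\geq q$, it is all of $W_{\{-\rho,\rho\}}$, so $n-o\le k$. If $\rho\le q$, then by Lemma \ref{lem.cover} its support omits an edge from each path with an odd number of edges, so $2k\le2(n-\rho)-2(\rho-o)$. Therefore
\begin{equation}\label{eq.necessary}
\|n\|_{2\rho}\geq q\quad\text{if }\rho\geq q,\qquad\qquad \|n\|_{2\rho}\geq2\rho-q\quad\text{if }\rho\le q.
\end{equation}

Put $u=\|n\|_{2p}$. By hypothesis $u\neq q$. If $u<q$, take $\rho=p$. We have $p<n$, since otherwise $u=n>q$, and the first inequality in \eqref{eq.necessary} fails. If $u>q$, then $p\geq u\geq2$ and we take $\rho=p/2$, which is less than $q$ by the minimality of $p$. Now $\|n\|_{p}\le p-u<2\rho-q$, so the second inequality fails.
\end{proof}

\subsection{Three levels}
Let $Y$ be $\{i,j,l\}$-tight, where $i<j<l$ or $i>j>l$. A set $F$ of positions is a {\em middle} of $Y$ if $\C^F$ is a component of $Y_{\{j\}}$.

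\begin{Lemma}\label{lem.three}
Suppose that $i$ and $j$ are long. Let $E$ and $G$ be the ends of $Y$ on the levels $i$ and $l$, and let $F$ be a middle.
\begin{enumerate}
\item $Y$ contains $\C^{E\cup F}$ and $\C^{F\cup G}$.
\item If $C(E,F)$ does not cover $G$, then $j-i$ divides $l-j$, and $Y$ has a middle other than $F$.
\item Suppose that $l$ is also long. If a line $\lambda$ is not in $C(E,F)$, then $Y$ has a middle $F'$ such that $\lambda$ is not in $C(F',G)$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Reorder the rows and the columns, letting each position keep its level, so that $F$ is the diagonal of the $k\times k$ block $P$ in
$$x=\begin{pmatrix}P&Q\\R&S\end{pmatrix}.$$
Since $\C^F\subset Y$, the block $P$ is invertible on a dense open subset of $Y$, and there $S=RP^{-1}Q$. The only positions of level $j$ outside the block $S$ are those of $F$. So for $x\in Y$ the non-zero entries of $P,Q,R$ lie in $E\cup F\cup G$. But $\dim Y=|E|+|F|+|G|$. It follows that no position of $E\cup G$ lies in the block $S$, and that the entries on $E\cup F\cup G$ are free parameters on $Y$. As $Y$ is closed, we obtain the following.
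\begin{itemize}
\item[$(*)$] For all $P,Q,R$ supported on $E\cup F\cup G$ with $P$ invertible, the matrix completed by $S=RP^{-1}Q$ lies in $Y$, and $S$ is supported on level $j$.
\end{itemize}

(1) In $(*)$ take generic entries on $E\cup F$ and zeros on $G$. Then $j$ is an extreme level of the completed matrix $x$, so $x_j$ has at most $k$ non-zero entries by Lemma \ref{lem.extreme}. These are the entries on $F$, so $S=0$. Hence $\C^{E\cup F}\subset Y$. The same argument applies to $F\cup G$.

(2) Let $e\in G$ be a position not covered by $C(E,F)$. By the uniqueness in Lemma \ref{lem.cover}, no $k$ lines cover $E\cup F\cup\{e\}$. So $F$ has an augmenting path in this graph. The path joins a row $a$ and a column $b$ of the block $S$. It uses $e$, because $F$ is a largest matching in $E\cup F$. Thus it consists of $e$, of $\nu$ edges of $E$ and of $\nu$ edges of $F$, where $\nu\geq1$ since $e$ is not in the block $S$. Adding the levels along the path with alternating signs gives
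$$b-a=l+\nu i-\nu j.$$

Choose an edge $f\in F$ of the path. In $(*)$ put $\eta\neq0$ on the $\nu+1$ edges of the path outside $F$, put $\eta^{\nu+1}$ on $f$, put $1$ on the rest of $F$, and put $0$ elsewhere. Then $P$ is triangular in a suitable order, and $S$ has the single non-zero entry $S_{a,b}=\pm1$. By $(*)$ we have $b-a=j$, so $l-j=\nu(j-i)$. Letting $\eta\to0$ gives a matrix in $Y_{\{j\}}$ with support $(F\smallsetminus\{f\})\cup\{(a,b)\}$. This set has $k$ elements, so it is a middle.

(3) If $\lambda\notin C(F,G)$, take $F'=F$. Otherwise $\lambda$ contains a position $f\in F$, and by Lemma \ref{lem.cover}(1) the other line $\lambda'$ through $f$ is not in $C(F,G)$. By Lemma \ref{lem.cover}(2), a generic matrix in $\C^{E\cup F}$ keeps rank $k$ when $\lambda$ is deleted, and a generic matrix in $\C^{F\cup G}$ keeps rank $k$ when $\lambda'$ is deleted. Both are open conditions on the irreducible variety $Y$, so by (1) a generic $x\in Y$ satisfies both.

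The Schur complement in $x$ of the block of size $k-1$ with diagonal $F\smallsetminus\{f\}$ has the form
$$\begin{pmatrix}x_f-\gamma&\beta\\ \alpha&S-S'\end{pmatrix}.$$
Here $x_f$ is the entry at $f$, and the column $\alpha$, the row $\beta$, the scalar $\gamma$ and the matrix $S'$ are rational functions of the free entries other than $x_f$. They are defined and vanish at the point $\pi$ where the entries on $F\smallsetminus\{f\}$ are $1$ and those on $E\cup G$ are $0$. Near $\pi$, the block $P$ is invertible exactly when $x_f\neq\gamma$, and then $S=S'+\alpha\beta/(x_f-\gamma)$. If $\alpha$ or $\beta$ vanished identically, deleting the row or the column of $f$ would lower the rank of a generic $x\in Y$. So neither does.

Approach $\pi$ through points where $\alpha\neq0$ and $\beta\neq0$, and set $x_f=\gamma+\|\alpha\|\,\|\beta\|$. Then $x_f\to0$, and along a subsequence $S$ tends to a matrix of rank one. By $(*)$ the limit of $x$ is a matrix of rank $k$ in $Y_{\{j\}}$ which vanishes on $\lambda$. Its support $F'$ is a middle, and $\lambda\notin C(F',G)$ by Lemma \ref{lem.cover}(1).
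\end{proof}

\subsection{Proof of Proposition \ref{Prop.inverse}}
Write $J=\{j_0<j_1<\cdots<j_t\}$. We may assume that $J\neq\{-\rho,\rho\}$, so $t\geq3$, and the levels in $I=\{j_1,\ldots,j_{t-1}\}$ are long. Let $Y$ be $J$-tight, with ends $G_-$ and $G_+$ on the levels $-\rho$ and $\rho$. It suffices to find $k$ lines which cover $G_-\cup G_+$, for then $\C^{G_-\cup G_+}\subset X$ is $\{-\rho,\rho\}$-tight.

For $1\le s\le t-2$ let $\sC_s(Y)$ be the non-empty set of covers $C(F,F')$, where $\C^{F\cup F'}$ runs over the components of $Y_{\{j_s,j_{s+1}\}}$. Each such component lies in a component of the slice of $Y$ obtained by adding the next level above or below. One of $F,F'$ is then an end of that component and the other is a middle, so Lemma \ref{lem.three} applies.

\medskip
{\em Case 1: $I$ is an arithmetic progression with difference $d$.} Since $I=-I$ and $0\notin I$, the elements of $I$ are odd multiples of the integer $d/2$, and $d/2<\rho$. As $\rho$ is a power of two, it is not an odd multiple of $d/2$. So $\pm\rho$ are not congruent modulo $d$ to the elements of $I$. By Lemma \ref{lem.three}(2), every member of $\sC_{t-2}(Y)$ covers $G_+$ and every member of $\sC_1(Y)$ covers $G_-$.

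Let $Z$ be a component of $Y_I$, and define $\sC_s(Z)\subset\sC_s(Y)$ in the same way. A matrix in $W_I$ is a direct sum of blocks indexed by $c\in\Z/d$, where block $c$ has the rows congruent to $c$ and the columns congruent to $c+j_1$. Let $Z^c$ be the closure of the projection of $Z$ to block $c$. Rank is additive over the blocks, so $\prod_cZ^c$ is an irreducible subset of $X\cap W_I$. It contains the component $Z$, hence equals $Z$. The components of a slice of $Z$ can therefore be chosen independently in each block. The same is true of the members of $\sC_{t-2}(Z)$, because covers are formed path by path.

Let $(a,b)\in G_+$. Row $a$ and column $b$ belong to different blocks, since $b-a=\rho\not\equiv j_1\pmod d$. If one member of $\sC_{t-2}(Z)$ omitted row $a$ and another omitted column $b$, then some member would omit both and would not cover $G_+$. So one of these two lines, say $\lambda$, belongs to every member of $\sC_{t-2}(Z)$. By Lemma \ref{lem.three}(3), for $1\le s<t-2$ a line omitted by some member of $\sC_s(Z)$ is omitted by some member of $\sC_{s+1}(Z)$. Hence $\lambda$ belongs to every member of $\sC_1(Z)$. As $(a,b)$ was arbitrary, any member of $\sC_1(Z)$ covers $G_+$ as well as $G_-$.

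\medskip
{\em Case 2: $I$ is not an arithmetic progression.} For $1\le s\le t-1$, say that $Y$ is {\em straight at $s$} if, for every component of $Y_{\{j_{s-1},j_s,j_{s+1}\}}$ and every one of its middles, the middle and the two ends can be covered together by $k$ lines.

There is an $s$ with $2\le s\le t-2$ for which the gaps $j_s-j_{s-1}$ and $j_{s+1}-j_s$ differ. The larger gap does not divide the smaller, so $Y$ is straight at $s$ by Lemma \ref{lem.three}(2).

We claim that if $Y$ is straight at any $s$ with $2\le s\le t-2$, then it is straight at $s+1$. Otherwise, by Lemma \ref{lem.three}(2), some component $Y'$ of $Y_{\{j_s,j_{s+1},j_{s+2}\}}$ has two distinct middles $F$ and $F'$. Let $E$ be the end of $Y'$ on level $j_s$. Choose a component $Y''$ of $Y_{\{j_{s-1},\ldots,j_{s+2}\}}$ containing $Y'$, and let $E_0$ be its end on the long level $j_{s-1}$. By Lemma \ref{lem.three}(1) we have $\C^{E\cup F}\subset Y''$. So this subspace lies in a component of $Y''_{\{j_{s-1},j_s,j_{s+1}\}}$, which has ends $E_0$ and $F$ and has $E$ as a middle. Straightness at $s$ and the uniqueness of covers give $C(E,F)=C(E_0,E)$. In the same way $C(E,F')=C(E_0,E)$. Then $F=F'$ by Lemma \ref{lem.cover}(1), a contradiction.

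Reversing the order of the levels shows likewise that straightness at $s$ implies straightness at $s-1$. So $Y$ is straight at each of $1,\ldots,t-1$. Take any $C\in\sC_1(Y)$. It covers $G_-$, by straightness at $1$. Straightness at $2,\ldots,t-2$, together with Lemma \ref{lem.three}(1), shows successively that $C$ belongs to $\sC_2(Y),\ldots,\sC_{t-2}(Y)$. By straightness at $t-1$ it covers $G_+$. \qed

\begin{Remark}
The argument does not settle the corresponding questions for rectangular or real symmetric matrices. We used that the matrices are square both to have a level $0$ fixed by $\sigma$ and in Proposition \ref{Prop.arith}. For symmetric matrices the middles in Lemma \ref{lem.three} can have rank less than $k$.
\end{Remark}

\begin{thebibliography}{99}
\bibitem{ALP} J.~F. Adams, P.~D. Lax and R.~S. Phillips, {\em On matrices whose real linear combinations are nonsingular}, Proc. Amer. Math. Soc. 16 (1965), 318--322.
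\bibitem{BCE} R. Balan, P. Casazza and D. Edidin, {\em On signal reconstruction without phase}, Appl. Comput. Harmon. Anal. 20 (2006), 345--356.
\bibitem{BCR} J. Bochnak, M. Coste and M.-F. Roy, {\em Real algebraic geometry}, Springer, 1998.
\bibitem{CEHV} A. Conca, D. Edidin, M. Hering and C. Vinzant, {\em An algebraic characterization of injectivity in phase retrieval}, Appl. Comput. Harmon. Anal. 38 (2015), 346--356.
\bibitem{CMW} T. Cubitt, A. Montanaro and A. Winter, {\em On the dimension of subspaces with bounded Schmidt rank}, J. Math. Phys. 49 (2008), 022107.
\bibitem{Edi} D. Edidin, {\em Projections and phase retrieval}, Appl. Comput. Harmon. Anal. 42 (2017), 350--359; arXiv:1506.00674.
\bibitem{ENP} Y.~C. Eldar, D. Needell and Y. Plan, {\em Uniqueness conditions for low-rank matrix recovery}, Appl. Comput. Harmon. Anal. 33 (2012), 309--314.
\bibitem{FFL} D. Falikman, S. Friedland and R. Loewy, {\em On spaces of matrices containing a nonzero matrix of bounded rank}, Pacific J. Math. 207 (2002), 157--176.
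\bibitem{FK} S. Friedland and C. Krattenthaler, {\em 2-adic valuations of certain ratios of products of factorials and applications}, Linear Algebra Appl. 426 (2007), 159--189.
\bibitem{FRS} S. Friedland, J.~W. Robbin and J.~H. Sylvester, {\em On the crossing rule}, Comm. Pure Appl. Math. 37 (1984), 19--37.
\bibitem{Harris} J. Harris, {\em Algebraic geometry: a first course}, Graduate Texts in Mathematics 133, Springer, 1992.
\bibitem{HMW} T. Heinosaari, L. Mazzarella and M.~M. Wolf, {\em Quantum tomography under prior information}, Comm. Math. Phys. 318 (2013), 355--374.
\bibitem{Lax} P.~D. Lax, {\em The multiplicity of eigenvalues}, Bull. Amer. Math. Soc. 6 (1982), 213--214.
\bibitem{LP} L. Lov\'asz and M.~D. Plummer, {\em Matching theory}, North-Holland, 1986.
\bibitem{Mil} R.~J. Milgram, {\em Immersing projective spaces}, Ann. of Math. 85 (1967), 473--482.
\bibitem{Roth} R.~M. Roth, {\em Maximum-rank array codes and their application to crisscross error correction}, IEEE Trans. Inform. Theory 37 (1991), 328--336.
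\bibitem{Xu} Z. Xu, {\em The minimal measurement number for low-rank matrix recovery}, Appl. Comput. Harmon. Anal. 44 (2018), 497--508; arXiv:1505.07204.
\end{thebibliography}

\end{document}
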